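\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\pd}{\partial}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sM}{\mathsf M}
\newcommand{\sU}{\mathsf U}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\lt}{\lambda_{\mathrm t}}
\newcommand{\ls}{\lambda_{\mathrm s}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{The sharp spectral gap for self-similar wave maps without symmetry}
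\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linearization around the explicit self-similar wave map from $(1+d)$-dimensional Minkowski space into the $d$-sphere, $d\geq3$, without symmetry assumptions. All eigenvalues with nonnegative real part are known to come from symmetries. We determine the optimal half-plane for this statement in every dimension and, for $d\geq4$, all eigenvalues with real part greater than $-1$. The least damped mode is corotational precisely when $4\leq d\leq10$, and the spectral gap is asymptotic to $2.899\ldots/d$. We also prove that all corotational eigenvalues are real, which answers a question of Bizo\'n. The proofs rest on a hidden self-adjoint structure and need no computer assistance.
\end{abstract}

\maketitle

\section{Introduction}
\noindent A map $U:\R^{1,d}\to\mathbb S^d\subseteq\R^{d+1}$ is a wave map if
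\begin{equation}\label{wm}
\pd^\mu\pd_\mu U+(\pd^\mu U\cdot\pd_\mu U)U=0,
\end{equation}
where indices are raised with the metric $\diag(-1,1,\dots,1)$. We work in the energy-supercritical dimensions $d\geq3$ and write
\[ b:=d-2. \]
Eq.~\eqref{wm} has the self-similar solution
\[
U_*(t,x)=F_*\Big(\frac{x}{1-t}\Big),\qquad F_*(\xi)=\frac1{b+|\xi|^2}\begin{pmatrix}2\sqrt b\,\xi\\ b-|\xi|^2\end{pmatrix},
\]
which is smooth for $t<1$ and becomes singular at $(t,x)=(1,0)$, see \cite{Sha,TS,BB}.

This solution is \emph{mode stable}: a smooth solution of the linearized equation that behaves like $(1-t)^{-\lambda}$ with $\Real\lambda\geq0$ is generated by a symmetry. Weissenbacher, Koch, and Donninger proved this for $d=3$ \cite{WKD}, and Donninger and Moscatelli for $d\geq4$ \cite{DM}. These results do not say how far the remaining eigenvalues are from the imaginary axis, although this distance limits the rate at which perturbations decay. In the present paper we find the least damped mode for every $d\geq3$ (Theorem~\ref{main}). It is of a different type in each of the ranges $d=3$, $4\leq d\leq10$, and $d\geq11$. The gap closes as $d\to\infty$, whereas in corotational symmetry it always exceeds $\frac12$. We also show that the entire corotational spectrum is real (Theorem~\ref{real}). The proof has three steps.
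\begin{itemize}
\item As in \cite{WKD,DM}, we decouple the spectral problem into ordinary differential equations (ODEs). We then apply a supersymmetric transformation to two infinite families of these, including equations without a symmetry mode. Its purpose here is to remove a double pole of the potential.
\item We expand the solutions in a M\"obius variable and rescale the coefficients so that the recurrence relation becomes a symmetric Jacobi matrix with $\lambda$ on the diagonal only. If the remaining simple pole has positive residue, this is equivalent to a self-adjoint eigenvalue problem. If the residue is negative, the matrix is accretive in a half-plane.
\item We locate the eigenvalues by completing squares in the quadratic form of this matrix. This replaces the quasi-solution method, and all inequalities can be checked by hand.
\end{itemize}

\subsection{Related results}
Numerical experiments suggest that $U_*$ describes generic corotational blowup \cite{BCT,BB}. Corotational mode stability was proved in \cite{CDX} for $d=3$ and, by the quasi-solution method, in \cite{CDG} for all $d\geq3$. For the corresponding nonlinear theory see, e.g., \cite{Don,DSA,ChDG}. Nonlinear stability without symmetry was established in \cite{DM2}, with a positive but unspecified rate of convergence.

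To our knowledge, the stable eigenvalues have so far been located only numerically and only in corotational symmetry. Bizo\'n \cite{Biz} computed twelve eigenvalues for $d=3$, found all of them to be real, and asked whether this is an accident. The same phenomenon was observed for $d\leq8$ in \cite{BB}, where the first stable eigenvalue decreases from $-0.542466$ for $d=3$ to $-0.582193$ for $d=8$. In \cite{BBM}, reality was conjectured for a family of self-similar profiles whose ground state is $U_*$. We prove it for $U_*$ in all dimensions. We do not treat the excited profiles.

Several of our tools have earlier sources. The M\"obius variable and the resulting three-term recurrence appear in \cite{Biz}, see also \cite{BB}, and we take the supersymmetric transformation from \cite{CDG,DM}. The self-adjoint operator we arrive at has the form of an asymmetric two-photon Rabi Hamiltonian. A correspondence between holomorphic solutions of Heun equations and operators of this kind was found by Ochiai \cite{Och} for the non-commutative harmonic oscillator and developed in \cite{Wak,RW,Nak}. We prove the version we need directly. Its relevance to wave maps appears to be new.

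\subsection{Intrinsic formulation and similarity coordinates}
We use the stereographic chart $\Psi(\tilde y,y^{d+1})=\tilde y/(1+y^{d+1})$ and the coordinates
\[ \tau=-\log(1-t),\qquad \xi=\frac{x}{1-t}. \]
The backward lightcone of the singularity is then $|\xi|\leq1$, and $\Psi\circ U_*=\xi/\sqrt b$.

\section{The spectral gap}
\subsection{Mode solutions}
Insert $\Psi\circ U=\xi/\sqrt b+(b+|\xi|^2)e^{\lambda\tau}f(\xi)$ into Eq.~\eqref{wm} and keep the terms that are linear in $f$. As computed in \cite[Sections 2.1 and 2.2]{DM}, the result is
\begin{equation}\label{mode}
\Big[(\delta^{ij}-\xi^i\xi^j)\pd_i\pd_j-2(\lambda+1)\xi^j\pd_j-\lambda(\lambda+1)+\frac{4(b+1)(b-|\xi|^2)}{(b+|\xi|^2)^2}+\frac{4K}{b+|\xi|^2}\Big]f=0,
\end{equation}
where $(Kf)^k=\xi^k\pd_jf^j-\xi_j\pd^kf^j$. We call $\lambda\in\C$ an \emph{eigenvalue} if Eq.~\eqref{mode} has a nonzero solution $f\in C^\infty(\overline{\mathbb B^d},\C^d)$, called a \emph{mode}. The symmetries of Eq.~\eqref{wm} generate the \emph{symmetry modes}. After multiplication by $b+|\xi|^2$, they are spanned by
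\[
\xi,\ e_j\quad(\lambda=1),\qquad \xi_je_k-\xi_ke_j,\ \ |\xi|^2e_j-d\xi_j\xi,\ \ (d-|\xi|^2)e_j\quad(\lambda=0).
\]

\begin{defin}
A mode $f(\xi)=F(|\xi|^2)B\xi$, with $F$ scalar and $B$ a constant matrix, is \emph{corotational} if $B$ is the identity, a \emph{twist mode} if $B$ is antisymmetric, and a \emph{shear mode} if $B$ is symmetric and trace-free. We use the same names for the eigenvalues. The \emph{spectral gap} is
\[ \omega_d:=-\sup\{\Real\lambda:\lambda\text{ is an eigenvalue},\ \lambda\neq0,1\}. \]
\end{defin}

\begin{thm}\label{main}
Let $d\geq3$. The only modes with $\lambda\in\{0,1\}$ are the symmetry modes. Every other mode with $\Real\lambda>-1$ is a sum of corotational, twist, and shear modes. Apart from $0$ and $1$, the eigenvalues in this half-plane are the following.
\begin{enumerate}[(i)]
\item There is exactly one corotational eigenvalue $\lc$, and $-\frac35<\lc<-\frac12$.
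\item There is exactly one twist eigenvalue $\lt$, and $-1<\lt<-\frac25$.
\item If $d\geq4$, there are exactly two shear eigenvalues $\ls^\pm$. For $d\leq10$ they form a nonreal conjugate pair with $\Real\ls^\pm<-0.59$. For $d\geq11$ they are real and $\ls^-<-0.55<\ls^+<0$. If $d=3$, the shear eigenvalues, if any, are nonreal and have real part less than $-\frac12$.
\end{enumerate}
The spectral gap is
\[
\omega_d=\begin{cases}-\lt\in(0.4,0.5),&d=3,\\ -\lc\in(0.5,0.59),&4\leq d\leq10,\\ -\ls^+\in(0,0.55),&d\geq11,\end{cases}
\]
and in each case it is attained by modes of the indicated type only. Moreover,
\[ \lim_{d\to\infty}d\,\omega_d=4\int_0^1e^{(u^2-1)/2}\,du=2.899\ldots. \]
\end{thm}

\begin{thm}\label{real}
Let $d\geq3$. All corotational eigenvalues and all twist eigenvalues are real. The corotational eigenvalues form an infinite sequence $1>\lambda_1=\lc>\lambda_2>\cdots$ with
\[ |\lambda_j+j+1|\leq2\sqrt{\tfrac{d-1}{d-2}},\qquad j\geq1. \]
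\end{thm}

\begin{rem}
Theorem~\ref{main} contains the main results of \cite{WKD,DM}, which we do not use. Part (iii) shows that reality of the spectrum fails without symmetry. For $d=3$ we do not decide whether there are shear eigenvalues with $-1<\Real\lambda<-\frac12$, but this does not affect $\omega_3$. Both theorems concern mode solutions, and we make no claim about the nonlinear rate in \cite{DM2}.
\end{rem}

\subsection{Decoupling of the equations}
Let $\Y_\ell$ be the space of harmonic polynomials that are homogeneous of degree $\ell$. The operator $K$ vanishes on $\Y_0^d$. For $\ell\geq1$ it is diagonalizable on $\Y_\ell^d$ with eigenvalues $m\in\{-\ell,1,\ell+b\}$, see \cite{DM} or Appendix~\ref{appK}. We call these pairs $(\ell,m)$, together with $(0,0)$, the \emph{sectors}. Corotational, twist, and shear modes belong to the sectors $(1,1+b)$, $(1,1)$, and $(1,-1)$, respectively. From now on we write
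\[ x=|\xi|^2,\qquad X=x+b,\qquad z=\lambda+\ell,\qquad\gamma=\tfrac d2+\ell, \]
and we denote the hypergeometric operator by
\[ L(\alpha,\beta,c):=x\pd_x^2+c\pd_x-(x\pd_x+\alpha)(x\pd_x+\beta). \]
If $Y\in\Y_\ell^d$ and $KY=mY$, then $f=F(|\xi|^2)Y$ solves Eq.~\eqref{mode} if and only if
\begin{equation}\label{sector}
\Big[L\big(\tfrac z2,\tfrac{z+1}2,\gamma\big)+\frac{m-b-1}{X}+\frac{2b(b+1)}{X^2}\Big]F=0.
\end{equation}
We call a solution of an ODE \emph{regular} if it is nonzero and analytic on $[0,1]$. A regular solution of Eq.~\eqref{sector} yields modes. Conversely, expand a mode on each sphere $|\xi|=\rho$ in a basis of eigenvectors of $K$. Each coefficient is smooth on $[0,1]$ and solves a Fuchsian ODE with indices $\ell$ and $-\ell-b$ at $\rho=0$. It is therefore of the form $\rho^\ell F(\rho^2)$, with $F$ a solution of Eq.~\eqref{sector} that is analytic at $0$. A smooth solution is analytic at a regular singular point, so $F$ is analytic at $1$ as well. It thus suffices to find, in each sector, the $\lambda$ for which Eq.~\eqref{sector} has a regular solution. Such a solution is unique up to a factor and does not vanish at $0$.

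\subsection{Supersymmetric removal}
In most sectors, Eq.~\eqref{sector} can be transformed into the \emph{reduced equation}
\begin{equation}\label{red}
\Big[L(\alpha,\beta,c)+\frac gX\Big]G=0
\end{equation}
with the following parameters. The order of $\alpha$ and $\beta$ is irrelevant, and we will use both orders.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
\text{sector}&c&g&\{\alpha,\beta\}&z_0\\ \hline
m=\ell+b,\ \ell\geq1&\frac b2+\ell+2&\ell+b&\{\frac{z+1}2,\frac{z+2}2\}&2\\
m=\ell\in\{0,1\}&\frac b2+\ell+2&\ell&\{\frac z2,\frac{z+3}2\}&1\\
m=-\ell,\ \ell\geq1&\frac b2+\ell&-\ell&\{\frac{z-1}2,\frac z2\}&
\end{array}
\end{equation}

\begin{lem}\label{susy}
In the first two rows of \eqref{table}, Eq.~\eqref{sector} has a regular solution for $z=z_0$. If it has one for some $z\neq z_0$, then so does Eq.~\eqref{red}. The converse holds for $z\notin[z_0,\infty)$.

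In the third row, if Eq.~\eqref{sector} has a regular solution, then so does Eq.~\eqref{red}. The converse holds for $\lambda\notin\{-\ell-1,\ell+d\}$.
\end{lem}
\begin{proof}
With $F=h/X$, Eq.~\eqref{sector} becomes $\mathcal Hh=0$, where
\[
\mathcal H=x(1-x)\pd_x^2+\Big[\gamma-(z+\tfrac32)x-\frac{2x(1-x)}X\Big]\pd_x-\frac{(z-1)(z-2)x+b(z+2)(z-1)+4(\ell-m)}{4X}.
\]
Let $z_0=2$ if $m=\ell+b$ and $z_0=1$ if $m=\ell$. Put $\kappa=\frac{z-z_0}2$, $\nu=\frac{z+z_0+1}2$, $\kappa'=\gamma-\nu$, and
\[
\mathcal A=X^{-1}\big[(1-x)\pd_x-\kappa\big],\qquad \mathcal B=x(1-x)X\pd_x+(\gamma-\nu x)X-x(1-x).
\]
Multiplying out gives, for arbitrary real $\ell$,
\begin{equation}\label{fact}
\mathcal{BA}+\kappa\kappa'=(1-x)\mathcal H,\qquad \mathcal{AB}+\kappa\kappa'=(1-x)\Big[L(\kappa+2,\nu-1,\gamma+1)+\frac mX\Big].
\end{equation}
Hence $\mathcal A$ and $\mathcal B$ map the solutions of the two equations to each other, injectively if $\kappa\kappa'\neq0$. In the first two rows we have $2\gamma\geq2z_0+1$, so $\kappa\kappa'=0$ implies $z\geq z_0$ and $\kappa\geq0$. If $h$ is a regular solution with $\mathcal Ah=0$, then $\kappa\kappa'=0$ and $h$ is a multiple of $(1-x)^{-\kappa}$. This forces $\kappa=0$. For $z=z_0$, the function $h=1$ is a solution.

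For the third row we use the identity
\begin{equation}\label{conj}
L(\alpha,\beta,c)\,x^{1-c}=x^{1-c}L(\alpha+1-c,\beta+1-c,2-c).
\end{equation}
It shows that $x^{\gamma-1}h$ solves the equation with $\ell$ replaced by $\hat\ell=-\ell-b$ and the same $\lambda$ and $m$. Since $m=\hat\ell+b$, we can apply \eqref{fact} with $\hat\ell$, for which $\kappa\kappa'=-\frac14(\lambda-\ell-d)(\lambda+\ell+1)$. We have $\mathcal A(x^{\gamma-1}h)=x^{\gamma-2}G$, where $G$ is analytic on $[0,1]$ and $G(0)=(\gamma-1)h(0)/b\neq0$. By \eqref{conj}, $G$ solves Eq.~\eqref{red} with the stated parameters. Conversely, the term of order $x^{\gamma-2}$ in $\mathcal B(x^{\gamma-2}G)$ cancels. Thus $x^{1-\gamma}\mathcal B(x^{\gamma-2}G)$ is analytic on $[0,1]$, and it is nonzero if $\kappa\kappa'\neq0$.
\end{proof}

\subsection{Recurrence relation}
Let $b>0$ and $c>1$ be real, and put $k_n=(b+1)n(n+c-1)$. On $\ell^2(\N_0)$, with standard basis $(\mathbf e_n)$, we define
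\[
(\sN v)_n=nv_n,\qquad b(\sJ v)_n=\big((b+2)n+c\big)v_n-\sqrt{k_n}\,v_{n-1}-\sqrt{k_{n+1}}\,v_{n+1}
\]
on the domain $\mathcal D=\{v:\sN v\in\ell^2\}$. By Lemma~\ref{meixner}, $\sJ=\sU\sN\sU$ for a unitary involution $\sU$. In particular, $\sJ$ is self-adjoint and nonnegative, with compact resolvent and simple eigenvalues $0,1,2,\dots$.

\begin{prop}\label{key}
Let $g,\sigma\in\R$ and $\alpha,\beta\in\C$. Suppose that $\phi_n\neq0$, $n\geq0$, satisfy $\phi_n/n\to1$ and $\phi_{n-1}\phi_n=(n+\alpha-1)(n+\alpha)-\sigma$ for $n\geq1$. Put
\[ D_n=\phi_n^{-1}\big[(n+\alpha)\big((b+2)n+c+b\beta\big)-g-\sigma(b+1)\big]. \]
Then $[L(\alpha,\beta,c)+gX^{-1}+\sigma b(b+1)X^{-2}]G=0$ has a regular solution if and only if
\begin{equation}\label{jac}
D_nv_n=\sqrt{k_n}\,v_{n-1}+\sqrt{k_{n+1}}\,v_{n+1},\qquad n\geq0,
\end{equation}
has a nonzero solution $v\in\mathcal D$.
\end{prop}
\begin{proof}
Let $w=x/X$ and $E_n=w^n(1-w)^\alpha$. Then $x\pd_xE_n=nE_n-(n+\alpha)E_{n+1}$, $b/X=1-w$, and $b/x=(1-w)/w$. Consequently,
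\begin{align*}
\frac{b}{1-w}L(\alpha,\beta,c)E_n={}&n(n+c-1)E_{n-1}-(n+\alpha)\big((b+2)n+c+b\beta\big)E_n\\
&+(b+1)(n+\alpha)(n+\alpha+1)E_{n+1}.
\end{align*}
Thus $G=\sum a_nE_n$ is a solution near $0$ if and only if
\[ (n+1)(n+c)a_{n+1}-\phi_nD_na_n+(b+1)\phi_{n-1}\phi_na_{n-1}=0,\qquad n\geq0, \]
where the last term is absent for $n=0$. The substitution
\[ v_n=\frac{\sqrt{n!\,(c)_n}}{(b+1)^{n/2}\phi_0\cdots\phi_{n-1}}\,a_n, \]
with $(c)_n$ the Pochhammer symbol, turns this into \eqref{jac}. The $n$-th root of the modulus of the prefactor tends to $(b+1)^{-1/2}$.

The singular points in the variable $w$ are $0$, $\frac1{b+1}$, $1$, and $\infty$, and $x\in[0,1]$ corresponds to $w\in[0,\frac1{b+1}]$. If $G$ is regular, then $\sum a_nw^n$ continues analytically to $|w|<1$. Hence $v_n$ decays exponentially. Conversely, if $v\in\ell^2$, the radius of convergence of $\sum a_nw^n$ is at least $(b+1)^{-1/2}>\frac1{b+1}$, so $G$ is regular.
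\end{proof}

\begin{cor}\label{rabi}
If $-\alpha\notin\N_0$, then Eq.~\eqref{red} has a regular solution if and only if
\[ \sT:=b(\sJ+\beta)-g(\sN+\alpha)^{-1} \]
has a nontrivial kernel. If $\alpha-\beta\notin\mathbb Z$, then Eq.~\eqref{red} has a regular solution if and only if
\[ \sM:=\begin{pmatrix}\sJ+\beta&-\varepsilon\\-\varepsilon&\sN+\alpha\end{pmatrix},\qquad\varepsilon^2=\frac gb, \]
has a nontrivial kernel. This kernel is at most one-dimensional.
\end{cor}
\begin{proof}
The first claim is Proposition~\ref{key} with $\sigma=0$ and $\phi_n=n+\alpha$. Conjugation by $\left(\begin{smallmatrix}0&\sU\\ \sU&0\end{smallmatrix}\right)$ interchanges $\alpha$ and $\beta$ in $\sM$, so for the second claim we may assume $-\alpha\notin\N_0$. Eliminating the second component identifies $\ker\sM$ with $\ker\sT$, whose elements are determined by $v_0$.
\end{proof}

In all rows of \eqref{table} we have $\alpha-\beta\notin\mathbb Z$ and $\sM=\sM|_{\lambda=0}+\frac\lambda2$. If $g\geq0$, then $\sM|_{\lambda=0}$ is self-adjoint. This is the reason for the reality of the eigenvalues.

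\subsection{A positivity test}
We use the classical ground state representation of a Jacobi matrix. Let $\sT=b\sJ+\diag(V_n)$ with a bounded complex sequence $(V_n)$, so that the diagonal of $\sT$ is $D_n=(b+2)n+c+V_n$. Choose an eventually constant real sequence with $\eta_0=0$ and $\eta_n>-n$ for $n\geq1$. We write $\eta=(\eta_1,\eta_2,\eta_3)$ if it is constant from $n=3$ on, and $\eta\equiv\eta_1$ if it is constant from $n=1$ on. Put $t_n=(b+1)(n+\eta_n)$ and
\begin{equation}\label{rn}
r_n:=\Real D_n-t_n-\frac{k_{n+1}}{t_{n+1}}=\Real V_n-(b+1)\eta_n+\frac{(n+c)\eta_{n+1}}{n+1+\eta_{n+1}}.
\end{equation}
If $\eta_{n+1}=\eta_n$, this simplifies to $r_n=\Real V_n-b\eta_n+\frac{\eta_n(c-1-\eta_n)}{n+1+\eta_n}$. For $v\in\mathcal D$ with $v_n=0$ for $n<j$, expanding the squares shows that
\begin{equation}\label{squares}
\Real\langle\sT v,v\rangle=t_j|v_j|^2+\sum_{n\geq j}r_n|v_n|^2+\sum_{n\geq j}t_{n+1}\Big|v_{n+1}-\frac{\sqrt{k_{n+1}}}{t_{n+1}}v_n\Big|^2.
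\end{equation}

\begin{lem}\label{test}
\begin{enumerate}[(a)]
\item If all $r_n>0$, then $\Real\langle\sT v,v\rangle>0$ for all nonzero $v\in\mathcal D$.
\item If all $r_n\leq0$ and not all vanish, then $\Real\langle\sT v,v\rangle<0$ for some $v\in\mathcal D$.
\item If $r_n\geq0$ for $n\geq1$ and $0\neq v\in\ker\sT$, then no $v_n$ vanishes. The numbers $S_n=\sqrt{k_n}\,v_n/v_{n-1}$, $n\geq1$, satisfy
\[ S_1=D_0,\qquad k_n/S_n=D_n-S_{n+1},\qquad\Real(k_n/S_n)\geq t_n. \]
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is \eqref{squares} with $j=0$. For (b), choose $v\neq0$ so that the last sum vanishes. Then $v_{n+1}/v_n\to(b+1)^{-1/2}$, so $v\in\mathcal D$. For (c), apply \eqref{squares} to the sequence obtained from $v$ by setting its first $j$ entries to zero. This gives $\sqrt{k_j}\Real(v_{j-1}\overline{v_j})\geq t_j|v_j|^2$. If $v_{j-1}=0$, then $v_j=0$ and hence $v=0$. The remaining identities restate \eqref{jac}.
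\end{proof}

\subsection{The self-adjoint sectors}
We begin with the first two rows of \eqref{table}, where all eigenvalues are real by Lemma~\ref{susy} and Corollary~\ref{rabi}. In the sector $(0,0)$ we have $g=0$, and the eigenvalues are $1$ and $0,-2,-3,-4,\dots$.

In the other sectors $g>0$. For real $\lambda$ with $\alpha>0$, the operator $\sT=\sT(\lambda)$ of Corollary~\ref{rabi} is self-adjoint with compact resolvent. Its lowest eigenvalue is continuous and strictly increasing in $\lambda$, and positive for large $\lambda$. Therefore, if Lemma~\ref{test}(a) applies at $\lambda_*$, then Eq.~\eqref{red} has no eigenvalue $\lambda\geq\lambda_*$. If Lemma~\ref{test}(b) applies, it has an eigenvalue $\lambda>\lambda_*$. Here $V_n=b\beta-g/(n+\alpha)$.

\begin{lem}\label{higher}
In the sector $(\ell,\ell+b)$, the largest eigenvalue is $2-\ell$. For $\ell=2$, all other eigenvalues are less than $-1$.
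\end{lem}
\begin{proof}
At $z=2$ take $\alpha=2$, $\beta=\frac32$, and $\eta\equiv1$. Then $r_n\geq\frac b2-\frac b{2(n+2)}>0$ for all $n$. For $\ell=2$ and $z=1$ take $\alpha=1$, $\beta=\frac32$, and $\eta\equiv\frac23$. Then $r_0=0.7b-0.4>0$ and
\[ r_n=\frac{5b}6+\frac{b+14/3}{3n+5}-\frac{b+2}{n+1},\qquad n\geq1. \]
This increases with $b$ and is positive for $b=1$. Now apply Lemma~\ref{susy}.
\end{proof}

\begin{lem}\label{corot}
The corotational eigenvalues in $\Real\lambda>-1$ are $1$ and a single $\lc\in(-\frac35,-\frac12)$. Moreover, $\lc>-0.59$ if $b\leq8$, and $\lc<-0.55$ if $b\geq9$.
\end{lem}
\begin{proof}
Here $c=\frac b2+3$, $g=b+1$, $\alpha=1+\frac\lambda2$, and $\beta=\alpha+\frac12$. For $\lambda>-1$ we have $V_1+b+1>0$ and $V_n>b-\frac25(b+1)>0$ for $n\geq2$. By \eqref{squares} with $j=1$ and $\eta\equiv0$, $\sT(\lambda)$ is positive on $\{v_0=0\}$. So only its lowest eigenvalue can vanish, and this happens for at most one $\lambda$. We now evaluate \eqref{rn}, which is affine in $b$, at four points.
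\begin{itemize}
\item $\lambda=-\frac12$, $\eta=(0.7,0.85,0.85)$: We get $r_0\geq0.122b-0.099$ and $r_1\geq0.127b-0.079$. For $n\geq2$, $r_n$ increases with $b$ and equals $0.4+\frac{1.4025}{n+1.85}-\frac2{n+0.75}>0$ at $b=1$. So all $r_n>0$.
\item $\lambda=-0.55$, $\eta\equiv0.75$: We get $r_0\geq0.059b-0.094$, $r_1\geq0.031b-0.239$, and $r_n\geq0.475b-0.367(b+1)$ for $n\geq2$. So all $r_n>0$ if $b\geq9$.
\item $\lambda=-0.59$, $\eta=(0.8,1.05,\beta)$: We get $r_0\leq0.009b-0.085$, $r_1\leq-0.009(b+1)$, $r_2\leq0.014-0.071b$, and
\[ r_n=\frac{\beta(b/2+2-\beta)}{n+1+\beta}-\frac{b+1}{n+\alpha}<0,\qquad n\geq3. \]
So all $r_n<0$ if $b\leq8$.
\item $\lambda=-\frac35$, $\eta=(0.8,1.05,\beta)$: We get $r_0\leq-0.006b-0.095$, and the previous bounds for $n\geq1$ remain valid. So all $r_n<0$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{twist}
The twist eigenvalues in $\Real\lambda>-1$ are $0$ and a single $\lt$. We have $-\frac12<\lt<-\frac25$ if $b=1$, and $\lt<-\frac35$ if $b\geq2$.
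\end{lem}
\begin{proof}
Here $c=\frac b2+3$, $g=1$, $\alpha=\frac{\lambda+1}2$, and $\beta=\alpha+\frac32$. For $\lambda>-1$ we have $V_n>0$ for $n\geq1$, while $D_0\to-\infty$ as $\lambda\searrow-1$. As above, Eq.~\eqref{red} has exactly one eigenvalue $\lt>-1$. For $\eta\equiv1$ we find
\[ r_0=b\beta+\frac c2-\frac1\alpha,\qquad r_n\geq b(\beta-1)-\frac1{1+\alpha}\quad(n\geq1). \]
These are positive for $b=1$, $\lambda=-\frac25$, and for $b\geq2$, $\lambda=-\frac35$. For $b=1$, $\lambda=-\frac12$, and $\eta\equiv1.8$, we have $r_0=0$ and $r_n=-0.05+\frac{1.26}{n+2.8}-\frac1{n+0.25}<0$ for $n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
We have already seen that the eigenvalues are real. In the corotational sector, all eigenvalues of Eq.~\eqref{red} are negative by Lemma~\ref{corot}. By Lemma~\ref{susy} and Corollary~\ref{rabi}, the corotational eigenvalues other than $1$ are thus exactly the eigenvalues of the self-adjoint operator
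\[ \begin{pmatrix}-2\sJ-3&2\varepsilon\\2\varepsilon&-2\sN-2\end{pmatrix},\qquad\varepsilon=\sqrt{\frac{d-1}{d-2}}, \]
and these are simple. The diagonal part has the eigenvalues $-2,-3,-4,\dots$, and the off-diagonal part has norm $2\varepsilon$. The min-max principle gives the estimate.
\end{proof}

\subsection{The sectors \texorpdfstring{$m=1$, $\ell\geq2$}{m=1, l>1}}
Here we keep the double pole.

\begin{lem}\label{m1}
If $\ell\geq2$, every eigenvalue in the sector $(\ell,1)$ satisfies $\Real\lambda\leq1-\ell$.
\end{lem}
\begin{proof}
Suppose that $\Real z>1$. Apply Proposition~\ref{key} to Eq.~\eqref{sector}, with $\alpha=\frac{z+1}2$, $\beta=\frac z2$, $c=\frac b2+\ell+1$, $g=-b$, $\sigma=2$, and $\phi_n=n+\alpha-(n+\alpha)^{-1}$. With $Z=2n+z-1$, this yields $D_n=(b+2)n+c+V_n$, where $V_n=\frac{bz}2-\Phi_n$ and
\[
\Phi_n=\frac{4\lambda}{Z(Z+4)}=\Big[\frac{2n+4}{Z+4}-\frac{2n}Z\Big]+(\ell-1)\Big[\frac1{Z+4}-\frac1Z\Big].
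\]
We claim that
\[ \Real\Phi_n\leq M_n:=\frac1{n+1}+\frac{\ell-1}{4(n+1)(2n+1)}. \]
This is clear for $n=0$. For $n\geq1$, the maximum principle reduces the claim to the line $\Real Z=2n$. There $|Z+4|^2=|Z|^2+16(n+1)$, and the Cauchy--Schwarz inequality gives
\[
\Real\Big[\frac P{Z+4}-\frac QZ\Big]\leq\frac{\big(\sqrt{P(2n+4)}-\sqrt{2nQ}\big)^2}{16(n+1)},\qquad P,Q\geq0.
\]
Apply this to both brackets and use $(\sqrt{2n+4}+\sqrt{2n})^2\geq8n+4$ to obtain the claim.

Hence $\Real V_n\geq\frac b2-M_n$. For $\eta\equiv\frac13$ we find
\[
r_0\geq\frac{5b-4}8,\qquad r_1\geq\frac{40b+17\ell-85}{168},\qquad r_n\geq\frac b6+\frac{b/2+\ell-1/3}{3n+4}-M_n\quad(n\geq2).
\]
The last expression increases with $b$ and $\ell$. It is positive for $(b,\ell)=(1,2)$, by evaluation for $n=2,3,4$ and by termwise comparison for $n\geq5$. So all $r_n>0$ unless $(b,\ell)=(1,2)$. In that case we change $\eta_1$ to $0.3$, which gives $r_0\geq\frac3{52}$ and $r_1\geq\frac1{840}$. By Lemma~\ref{test}(a), \eqref{jac} has no nonzero solution in $\mathcal D$.
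\end{proof}

\subsection{The sectors \texorpdfstring{$m=-\ell$}{m=-l}}
Take $\alpha=\frac z2$ and $\beta=\frac{z-1}2$ in Corollary~\ref{rabi}. If $\Real z\geq1$ and $v\neq0$, then
\[ \Real\langle\sT v,v\rangle\geq\ell\sum_{n\geq 0}\Real(n+\alpha)^{-1}|v_n|^2>0. \]
Hence
\begin{equation}\label{accr}
\Real\lambda<1-\ell\qquad\text{for all eigenvalues in the sector }(\ell,-\ell).
\end{equation}
It remains to study the shear sector in the strip $-1\leq\Real\lambda<0$, where it is equivalent to the reduced equation with $c=\frac b2+1$ and $g=-1$. We consider this equation for all real $b\geq1$, and \eqref{accr} remains valid for it. The two orders of $\alpha$ and $\beta$ give the operators
\[
\sT_+(\lambda)=b\big(\sJ+\tfrac\lambda2\big)+\big(\sN+\tfrac{\lambda+1}2\big)^{-1},\qquad
\sT_-(\lambda)=b\big(\sJ+\tfrac{\lambda+1}2\big)+\big(\sN+\tfrac\lambda2\big)^{-1}.
\]

\begin{lem}\label{shearreal}
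If $b\leq8$, there is no shear eigenvalue in $(-1,0)$. If $b=9$, $b=10$, or $b\geq11$, there is one in each of the intervals $(-1,-0.55)$ and $(-0.55,0)$.
\end{lem}
\begin{proof}
Let $b\leq8$, $s=-\frac\lambda2\in(0,\frac12)$, and $\alpha=\frac12-s$. We test $\sT_+$ with $\eta\equiv-\theta$, where $\theta=1.1s$ if $s\leq0.28$ and $\theta=\frac{2-5\alpha}3$ otherwise. In both cases $s\leq\theta\leq1-\alpha$, and
\[
r_0=\frac1\alpha-bs-\frac{(b/2+1)\theta}{1-\theta},\qquad r_n=b(\theta-s)-\frac{\theta(b/2+\theta)}{n+1-\theta}+\frac1{n+\alpha}\quad(n\geq1).
\]
These expressions are affine in $b$ and positive at $b=0$, so it suffices to consider $b=8$. If $s\leq0.28$, then $1/\alpha\geq16s$ and $5\theta/(1-\theta)<8s$, which gives $r_0>0$. Also
\[ (n+1-\theta)r_n\geq1-2.8s-2.09s^2>0,\qquad n\geq1. \]
If $s>0.28$, then $\alpha<0.22$ and
\begin{align*}
\alpha(1+5\alpha)r_0&=(1-5\alpha)^2+\alpha(1-12\alpha+40\alpha^2)>0,\\
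9(2-\theta)r_1&\geq36\alpha-105\alpha^2>0,\\
9(n+1-\theta)r_n&\geq9-12\alpha-105\alpha^2>0,\qquad n\geq2.
\end{align*}
Here we used that $\frac{n+1-\theta}{n+\alpha}$ is at least $\frac43$ for $n=1$ and at least $1$ in general. Thus $\sT_+(\lambda)>0$.

For the second claim we first show that $\sT_-(-0.55)>0$. If $b\geq11$, take $\eta\equiv0.225$. Then $r_0=0.225b+\frac9{49}(\frac b2+1)-\frac{40}{11}>0$, and clearly $r_n>0$ for $n\geq1$. If $b=9$, the choice $\eta=(0.42,0.3,0.225)$ gives $r_0>0.01$, $r_1>0.05$, and $r_2>0.12$. If $b=10$, the choice $\eta=(0.4,0.3,0.225)$ gives $r_0>0.32$, $r_1>0.14$, and $r_2>0.08$. Again $r_n>0$ for $n\geq3$.

On the other hand, $\langle\sT_-(\lambda)\mathbf e_0,\mathbf e_0\rangle\to-\infty$ as $\lambda\nearrow0$. Moreover, with $\pi_n$ from Lemma~\ref{meixner},
\[ \langle\sT_-(-1)\sU\mathbf e_0,\sU\mathbf e_0\rangle=\sum_{n\geq0}\frac{\pi_n}{n-1/2}\leq2-4\pi_0<0, \]
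because $\pi_0=(1+\frac1b)^{-c}\geq e^{-1/2-1/b}>\frac12$. The lowest eigenvalue of $\sT_-(\lambda)$ therefore vanishes in both intervals.
\end{proof}

Now let $\lambda$ be a nonreal shear eigenvalue with $\Real\lambda\geq-1$, and let $0\neq v\in\ker\sT_-(\lambda)$. Write $\alpha=\frac\lambda2=\mu+iy$ and $q_n=|n+\alpha|^{-2}$. The imaginary part of $\langle\sT_-v,v\rangle=0$ gives
\begin{equation}\label{im}
b\|v\|^2=\sum_{n\geq0}q_n|v_n|^2.
\end{equation}
Inserting this into the real part, we obtain
\[ b\big(2\mu+\tfrac12\big)\|v\|^2=-b\langle\sJ v,v\rangle-\sum_{n\geq1}nq_n|v_n|^2<0. \]
Since also $q_n\leq q_0$, we conclude that
\begin{equation}\label{apriori}
\Real\lambda<-\tfrac12,\qquad|\alpha|^2\leq\tfrac1b.
\end{equation}

\begin{lem}\label{shearcomplex}
If $b\in\{2,\dots,8\}$, every nonreal shear eigenvalue satisfies $\Real\lambda<-0.59$.
\end{lem}
\begin{proof}
Suppose that $-0.295\leq\mu<-\frac14$. By \eqref{apriori}, $q_n\geq p_n(\mu):=(n^2+2n\mu+\frac1b)^{-1}$. For $n=1,2$ we therefore have
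\[ \Real V_n\geq b(\mu+\tfrac12)+(n+\mu)p_n(\mu). \]
The derivative of the right-hand side is $b+(\frac1b-n^2)p_n^2$. It is positive because $p_1^2\leq b/1.64$ and $4p_2^2<1$, so we may evaluate at $\mu=-0.295$. With $\eta=(0.41,0.29,0.205)$ this gives
\[
r_1\geq\frac{0.705b}{0.41b+1}-0.142b-0.157,\qquad r_2\geq\frac{1.705b}{2.82b+1}-0.054b-0.1.
\]
Both bounds are concave in $b$ and positive at $b=2$ and $b=8$. For $n\geq3$ we have $\Real V_n\geq0.205b$ and thus $r_n>0$.

Normalize $v_0=1$. By Lemma~\ref{test}(c), $|D_0|\leq k_1/t_1=c/1.41$ and
\[ |v_n|^2\leq\rho_n|v_{n-1}|^2,\qquad\rho_n:=\frac{k_n}{t_n^2}=\frac{n(n+b/2)}{(b+1)(n+\eta_n)^2}<1. \]
The sequence $\rho_n$ decreases for $n\geq3$. Now $\Real D_0=b+1+b\mu+\mu q_0$, and \eqref{im} reads $q_0=b+\sum_{n\geq1}(b-q_n)|v_n|^2$. Since $b>p_1(\mu)$, it follows that
\[
b+1+2b\mu\leq\frac c{1.41}+0.295\,\rho_1\Big(b-p_1(\mu)+\frac{b\rho_2}{1-\rho_3}\Big).
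\]
The derivative of the right-hand side with respect to $\mu$ is $0.59\rho_1p_1^2<b$. Hence the inequality must also hold at $\mu=-0.295$. The following values show that it does not.
\[
\begin{array}{l|ccccccc}
b&2&3&4&5&6&7&8\\ \hline
\text{left-hand side}&1.82&2.23&2.64&3.05&3.46&3.87&4.28\\
\text{right-hand side, rounded up}&1.64&2.07&2.51&2.95&3.39&3.83&4.27
\end{array}
\qedhere
\]
\end{proof}

To count the shear eigenvalues, we show that none of them can leave the half-plane as $b$ varies.

\begin{lem}\label{line}
For real $b\geq2$ there is no shear eigenvalue with $\Real\lambda=-1$.
\end{lem}
\begin{proof}
First let $\lambda=-1$ and $(v,u)\in\ker\sM$, with $\alpha=0$ and $\beta=-\frac12$. Then $\sN u=\varepsilon v$, so $v_0=0$ and
\[ \langle b(\sJ-\tfrac12)v,v\rangle+\sum_{n\geq1}\tfrac1n|v_n|^2=0. \]
Apply \eqref{squares} with $j=1$, $V_n=\frac1n-\frac b2$ for $n\geq1$, and $\eta\equiv-\frac34$. We have $t_1+r_1=\frac{b+4}5$ and $r_n=\frac b4-\frac{6b+9}{4(4n+1)}+\frac1n>0$ for $n\geq2$. Thus $v=0$, and then $u=0$.

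Next let $\alpha=\frac\lambda2=-\frac12+iy$ with $y\neq0$, and consider $\sT_-$. By \eqref{apriori}, $b\leq q_0<4$. Hence $\delta:=\frac{q_0-b}2\in[0,1)$, $y^2\leq\frac14$, and $b^2y^2\leq b-\frac{b^2}4\leq1$. Let
\[ \D_R=\{\zeta\in\C:|\zeta|^2\leq R\Real\zeta\} \]
be the closed disk with diameter $[0,R]$. Then $\D_R+\D_{R'}=\D_{R+R'}$ and $R-\D_R=\D_R$. For $R>0$, a nonzero $\zeta$ lies in $\D_R$ if and only if $\Real(1/\zeta)\geq1/R$. Lemma~\ref{test}(c) with $\eta\equiv0$ gives $S_n\in\D_{n+c-1}$. Consequently,
\[
\frac{k_2}{S_2}=(2b+2+iby)+\frac1{3/2+iy}+(c+2-S_3)\in\D_{2b+13/6}+\D_{2/3}+\D_{c+2}\subseteq\D_{4(b+1)}.
\]
This means that $\Real S_2\geq\frac{c+1}2$. So $Q:=c+1-S_2$ lies in $\D_{c+1}$ and has $\Real Q\leq\frac{c+1}2$. With $A=\frac{3b}2+1$ we obtain
\[
\frac{|A+Q|^2}{\Real(A+Q)}\leq A+\frac{(A+c+1)\Real Q}{A+\Real Q}\leq A+\frac{(2b+3)(b+4)}{7b+8}=:R.
\]
We have $R<k_1=A+\frac{b^2}2$, since $7b^3+4b^2-22b-24>0$ for $b\geq2$. Furthermore,
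\[ \frac{k_1}{S_1}=D_1-S_2=A+Q+\delta(1-2iy)\in\D_{R+2\delta}. \]
Therefore $\Real S_1\geq\frac{k_1}{R+2\delta}>\frac R{R+2\delta}\geq1-\delta$. This contradicts $\Real S_1=\Real D_0=1-\delta$.
\end{proof}

\begin{lem}\label{count}
For $b\geq2$ there are exactly two shear eigenvalues with $\Real\lambda>-1$, counted with their algebraic multiplicities as eigenvalues of $\mathsf H_b:=-2\sM|_{\lambda=0}$.
\end{lem}
\begin{proof}
The operator $\mathsf H_b$ is the sum of a self-adjoint operator with the simple eigenvalues $0,-1,-2,\dots$ and a perturbation of norm $2/\sqrt b$. Its spectrum is thus contained in the closed disks of radius $2/\sqrt b$ around these points. For $b>16$ the disks are disjoint, and each contains exactly one eigenvalue. Only two of them meet $\Real\lambda>-1$, and Lemma~\ref{shearreal} provides two eigenvalues there. This proves the claim for $b>16$.

The map $b\mapsto\sJ(\sN+1)^{-1}$ is norm continuous, so $\mathsf H_b$ is continuous in the norm resolvent sense. Its eigenvalues with $\Real\lambda\geq-1$ stay in a bounded set, and by Lemma~\ref{line} they avoid the line $\Real\lambda=-1$. Their total multiplicity is therefore constant for $b\geq2$, see \cite[Chapter IV, \S3]{Kat}.
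\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemmas~\ref{higher} and \ref{m1} and by \eqref{accr}, the only eigenvalue with $\Real\lambda>-1$ in a sector with $\ell\geq2$ is $\lambda=0$, in the sector $(2,d)$. The sector $(0,0)$ contributes $0$ and $1$. Together with the corotational eigenvalue $1$ and the twist eigenvalue $0$, these account exactly for the symmetry modes.

Statements (i) and (ii) are contained in Lemmas~\ref{corot} and \ref{twist}. The shear eigenvalues are symmetric under complex conjugation, so (iii) follows from \eqref{apriori} and Lemmas~\ref{shearreal}, \ref{shearcomplex}, and \ref{count}. The same lemmas give the comparisons
\begin{align*}
\lc<-\tfrac12&<\lt&&(d=3),\\
\max\{\lt,\Real\ls^\pm\}<-0.59&<\lc&&(4\leq d\leq10),\\
\max\{\lt,\lc,\ls^-\}<-0.55&<\ls^+&&(d\geq11),
\end{align*}
and for $d=3$ all shear eigenvalues have real part less than $-\frac12$. This identifies $\omega_d$.

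Finally, let $d\geq11$, $\alpha=\ls^+/2$, and $\beta=\alpha+\frac12>0.225$. Choose $v\in\ker\sT_-(\ls^+)$ with $v_0=1$. Then
\[ \big(b(\sJ+\beta)+\mathsf E\big)v=-\alpha^{-1}\mathbf e_0,\qquad\mathsf E=\diag\big(0,\tfrac1{1+\alpha},\tfrac1{2+\alpha},\dots\big). \]
Hence $-\alpha=\langle(b(\sJ+\beta)+\mathsf E)^{-1}\mathbf e_0,\mathbf e_0\rangle$. Since $0\leq\mathsf E\leq2$, we obtain $I(\beta+\frac2b)\leq-b\alpha\leq I(\beta)$, where, by Lemma~\ref{meixner},
\[
I(\beta):=\langle(\sJ+\beta)^{-1}\mathbf e_0,\mathbf e_0\rangle=\sum_{n\geq0}\frac{\pi_n}{n+\beta}=\int_0^1t^{\beta-1}\Big(1+\frac{1-t}b\Big)^{-b/2-1}dt\leq\frac1\beta.
\]
Thus $\alpha\to0$ and $\beta\to\frac12$ as $d\to\infty$. By dominated convergence,
\[ b\,\omega_d=-2b\alpha\to2\int_0^1t^{-1/2}e^{(t-1)/2}\,dt=4\int_0^1e^{(u^2-1)/2}\,du. \]
This completes the proof.\qed

\appendix
\section{The Meixner matrix}
The operator $\sJ$ is the Jacobi matrix of the Meixner polynomials, and the following facts are classical.

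\begin{lem}\label{meixner}
Let $b>0$ and $c>1$. Then $\sJ$ is self-adjoint on $\mathcal D$, and $\sJ=\sU\sN\sU$ for a unitary operator $\sU$ with $\sU^2=1$. The numbers $\pi_n=|\langle\sU\mathbf e_0,\mathbf e_n\rangle|^2=|\langle\mathbf e_0,\sU\mathbf e_n\rangle|^2$ satisfy
\[ \sum_{n\geq0}\pi_nt^n=\Big(1+\frac{1-t}b\Big)^{-c},\qquad0\leq t\leq1. \]
\end{lem}
\begin{proof}
The off-diagonal part of $\sJ$ is bounded relative to the diagonal part, with relative bound at most $2\sqrt{b+1}/(b+2)<1$. The Kato--Rellich theorem gives self-adjointness.

Identify $\mathbf e_n$ with $\sqrt{(c)_n/n!}\,\zeta^n$. Then $\ell^2$ becomes the space of holomorphic functions on the unit disk that are square integrable with respect to the weight $\frac{c-1}\pi(1-|\zeta|^2)^{c-2}$. With $p=(b+1)^{-1/2}$ we have
\[ \sN=\zeta\pd_\zeta,\qquad\sJ=\frac{\zeta-p}{1-p^2}\big[(1-p\zeta)\pd_\zeta-cp\big], \]
as one checks on monomials. A change of variables shows that
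\[ (\sU v)(\zeta)=\frac{(1-p^2)^{c/2}}{(1-p\zeta)^c}\,v\Big(\frac{p-\zeta}{1-p\zeta}\Big) \]
is a unitary involution. The function $\sU\zeta^n$ is holomorphic near the closed disk, so it belongs to $\mathcal D$, and differentiation gives $\sJ\sU\zeta^n=n\,\sU\zeta^n$. Hence $\sJ=\sU\sN\sU$. Expanding $\sU\mathbf e_0$ yields $\pi_n=(1-p^2)^cp^{2n}(c)_n/n!$.
\end{proof}

\section{The coupling operator}\label{appK}
The eigenvalues of $K$ on $\Y_\ell^d$, $\ell\geq1$, were found in \cite[Appendix B]{DM} by representation theory. Here is a direct argument. The operator $K$ commutes with multiplication by radial functions, and
\[ Kf=\xi\dv f-\nabla(\xi\cdot f)+f. \]
This gives three families of eigenvectors in $\Y_\ell^d$.
\begin{itemize}
\item If $f=\nabla p$ with $p\in\Y_{\ell+1}$, then $Kf=-\ell f$.
\item If $\dv f=0$ and $\xi\cdot f=0$, then $Kf=f$.
\item If $q\in\Y_{\ell-1}$, then $f_q:=\xi q-\frac{|\xi|^2}{2\ell+d-4}\nabla q$ is harmonic. From $K(\xi q)=(\ell+b)\xi q-|\xi|^2\nabla q$ and $K\nabla q=(2-\ell)\nabla q$ we get $Kf_q=(\ell+b)f_q$.
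\end{itemize}
These families span $\Y_\ell^d$. Indeed, $\dv f_q=\big(d+\ell-1-\frac{2\ell-2}{2\ell+d-4}\big)q$ with a nonzero factor. After subtracting some $f_q$ from a given $f\in\Y_\ell^d$, we may thus assume $\dv f=0$. Then $\xi\cdot f\in\Y_{\ell+1}$, and $f-\frac1{\ell+1}\nabla(\xi\cdot f)$ belongs to the second family.

\begin{thebibliography}{99}
\bibitem{BBM} P.~Biernat, P.~Bizo\'n, and M.~Maliborski, \emph{Threshold for blowup for equivariant wave maps in higher dimensions}, Nonlinearity 30 (2017); arXiv:1608.07707.
\bibitem{Biz} P.~Bizo\'n, \emph{An unusual eigenvalue problem}, Acta Phys. Polon. B 36 (2005), 5--15.
\bibitem{BB} P.~Bizo\'n and P.~Biernat, \emph{Generic self-similar blowup for equivariant wave maps and Yang--Mills fields in higher dimensions}, Comm. Math. Phys. 338 (2015), 1443--1450.
\bibitem{BCT} P.~Bizo\'n, T.~Chmaj, and Z.~Tabor, \emph{Dispersion and collapse of wave maps}, Nonlinearity 13 (2000), 1411--1423.
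\bibitem{ChDG} A.~Chatzikaleas, R.~Donninger, and I.~Glogi\'c, \emph{On blowup of co-rotational wave maps in odd space dimensions}, J. Differential Equations 263 (2017); arXiv:1701.05082.
\bibitem{CDG} O.~Costin, R.~Donninger, and I.~Glogi\'c, \emph{Mode stability of self-similar wave maps in higher dimensions}, Comm. Math. Phys. 351 (2017); arXiv:1604.00303.
\bibitem{CDX} O.~Costin, R.~Donninger, and X.~Xia, \emph{A proof for the mode stability of a self-similar wave map}, Nonlinearity 29 (2016); arXiv:1411.2947.
\bibitem{Don} R.~Donninger, \emph{On stable self-similar blowup for equivariant wave maps}, Comm. Pure Appl. Math. 64 (2011), 1095--1147.
\bibitem{DM} R.~Donninger and F.~Moscatelli, \emph{Mode stability of self-similar wave maps without symmetry in higher dimensions}, arXiv:2601.19515.
\bibitem{DM2} R.~Donninger and F.~Moscatelli, \emph{Blowup stability of wave maps without symmetry}, arXiv:2601.19516.
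\bibitem{DSA} R.~Donninger, B.~Sch\"orkhuber, and P.~C.~Aichelburg, \emph{On stable self-similar blow up for equivariant wave maps: the linearized problem}, Ann. Henri Poincar\'e 13 (2012), 103--144.
\bibitem{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.
\bibitem{Nak} R.~Nakahama, \emph{Equivalence between non-commutative harmonic oscillators and two-photon quantum Rabi models}, arXiv:2405.19814.
\bibitem{Och} H.~Ochiai, \emph{Non-commutative harmonic oscillators and Fuchsian ordinary differential operators}, Comm. Math. Phys. 217 (2001), 357--373.
\bibitem{RW} C.~Reyes-Bustos and M.~Wakayama, \emph{Covering models of the asymmetric quantum Rabi model: $\eta$-shifted non-commutative harmonic oscillators}, arXiv:2209.14665.
\bibitem{Sha} J.~Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.
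\bibitem{TS} N.~Turok and D.~Spergel, \emph{Global texture and the microwave background}, Phys. Rev. Lett. 64 (1990), 2736--2739.
\bibitem{Wak} M.~Wakayama, \emph{Equivalence between the eigenvalue problem of non-commutative harmonic oscillators and existence of holomorphic solutions of Heun differential equations, eigenstates degeneration, and the Rabi model}, Int. Math. Res. Not. (2016), 759--794.
\bibitem{WKD} M.~Weissenbacher, H.~Koch, and R.~Donninger, \emph{Mode stability of blow-up for wave maps in the absence of symmetry}, arXiv:2503.02632.
\end{thebibliography}
\end{document}
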